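# Near-optimal linear filtering against phase slips of noisy oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how reliably the cycles of an oscillator with diffusing phase can be counted in weak white measurement noise. Let $D$ be the phase diffusion coefficient, $N$ the noise intensity, $\beta=(DN)^{-1/2}$ and $\tau=(N/4D)^{1/2}$. We prove that, as $\beta\to\infty$, the linear filter with envelope $\operatorname{sech}(t/\tau)$ slips at a rate of at most $0.27\,e^{-2\beta}/\tau$. We also prove that every estimator, including nonlinear and noncausal ones, miscounts at a rate of at least $0.245\,e^{-2\beta}/\tau$. Both constants are derived explicitly. The filter is therefore within 10% of the best possible method, and it slips less often than the optimally tuned first-order phase-locked loop. In contrast, filters with minimal relative variation in the amplitude (MIRVA) lose the phase within a time $\tau\exp[O(\beta^{2/3})]$.

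## I. Introduction

Frequency measurements and many tests for synchronization rely on the unwrapped phase of a measured oscillation [1,2]. An error in the cyclic phase is forgotten after a short time, but a slip by $2\pi$ stays in the cycle count. The slip rate therefore limits the useful length of a record.

Three kinds of method are relevant here.

(a) The phase can be taken as the argument of a complex, linearly filtered signal. Rossberg, Bartholomé and Timmer [1] proposed to choose the filter by minimizing the relative variance $q^2$ of the squared output amplitude. This MIRVA criterion is a scale-invariant form of the constant-modulus criterion of blind equalization [3]. They argued, with an order-of-magnitude estimate, that it keeps slips rare. Later refinements of Hilbert-transform methods [4] mainly address the cyclic phase.

(b) A phase-locked loop tracks the phase by feedback. For the first-order loop, Viterbi [5] computed the mean time between slips exactly.

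(c) A nonlinear filter or smoother can search for the most probable phase history. Formal asymptotics have suggested that this gives exponentially fewer slips than the loop [6,7].

To our knowledge, neither the smallest attainable slip rate nor the price of using a linear filter has been determined. We bound both for the phase-diffusion model that serves as the example in Ref. [1].

The idea is to design the filter for the records on which mistakes are made. In such a record the signal passes through zero, and one cannot tell whether the phase advanced or fell back by $\pi$. The most probable such event is a sine-Gordon kink. The signals belonging to the two explanations differ by a hyperbolic secant, so we use the filter matched to this difference. A sharp inequality shows that it has no more probable way to fail.

We use Rice's count of clicks [8] and the two-hypothesis argument of Ziv and Zakai [9]. Gaussian likelihood ratios between slipped and unslipped histories appear in Ref. [6]. The tails of the amplitude of filtered phase noise were studied in Ref. [10].

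Section II defines the filter and proves the upper and lower bounds. Section III treats MIRVA filters, and Sec. IV compares with loops and smoothers. Three calculations are deferred to the appendices. All results are analytical.

## II. Theory

### A. The sech filter

#### 1. Definition

Consider the complex signal

$$x(t)=e^{i[\omega_0t+\phi(t)]}+\xi(t),\qquad \langle\dot\phi(t)\dot\phi(t')\rangle=2D\delta(t-t'),\qquad \langle\xi(t)\bar\xi(t')\rangle=N\delta(t-t').\tag{1}$$

Here $\dot\phi$ and $\xi$ are independent Gaussian white noises, $\xi$ is circular, and $\phi(0)$ is independent of both and uniform on the circle. The proposed filter is

$$f(t)=e^{i\omega_0t}\operatorname{sech}(t/\tau),\qquad \tau=\sqrt{N/4D}.\tag{2}$$

It is determined by the power spectrum of $x$, which is a Lorentzian on a flat floor. The line has center $\omega_0$ and half-width $D$. Its height above the floor is $2\beta^2$ times the floor, where $\beta=(DN)^{-1/2}$, and $\tau=1/(2D\beta)$.

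From now on we demodulate at $\omega_0$ and measure time in units of $\tau$. Then $x=s+\xi$ with $s=e^{i\phi}$, and $\dot\phi$, $\operatorname{Re}\xi$, $\operatorname{Im}\xi$ each have intensity $1/\beta$. For any filter we write

$$z=f*x=z_0+\eta,\qquad z_0=f*s,\qquad \sigma^2=\langle|\eta|^2\rangle=2\|f\|^2/\beta,$$

where $\|\cdot\|$ is the $L^2$ norm in time. Limits refer to $\beta\to\infty$ unless stated otherwise.

#### 2. Example

The example of Ref. [1] is a real oscillation with $D=1$ and noise strength $G=0.01$. Neglecting the mirror component near $-\omega_0$, it reduces to Eq. (1) with $N=8G$. This gives $\beta\approx3.5$ and $\tau\approx0.14$ in the original units. The filter (2) then passes as much noise as a Gaussian filter of width $\Delta\omega\approx5.1$. The MIRVA filter reported there has $\Delta\omega\approx2.9$.

#### 3. A sharp inequality

Define the kink

$$\theta(t)=\arccos(-\tanh t),\qquad \dot\theta=\sin\theta=\operatorname{sech}t.$$

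*For every real $\phi$ with $\dot\phi\in L^2$,*

$$J[\phi]:=\int\dot\phi^2\,dt+\frac12\left|\int\operatorname{sech}t\;e^{i\phi(t)}dt\right|^2\ge4,\tag{3}$$

*with equality only for $\phi=\pm\theta+\mathrm{const}$.*

To prove this, write $\phi(t)=\Phi(\theta(t))$. Then

$$J=\int_0^\pi\Phi'(r)^2\sin r\,dr+\iint_{0<v<u<\pi}\cos[\Phi(u)-\Phi(v)]\,du\,dv.$$

For $0<d<\pi$ and all real $w$,

$$\cos w\ge\cos d-\frac{\sin d}{2d}(w^2-d^2),\tag{4}$$

with equality only at $|w|=d$. Indeed, the function $\cos w+w^2\sin d/(2d)$ decreases on $(0,d)$ and increases on $(d,\pi)$, because $\sin w/w$ decreases there. For $|w|>\pi$ it exceeds its value at $\pi$.

Take $d=u-v$ and $w=\Phi(u)-\Phi(v)$. The Cauchy–Schwarz inequality gives $w^2\le d\int_v^u\Phi'^2$. The double integral is therefore at least

$$\iint_{v<u}\left(\cos d+\frac d2\sin d\right)du\,dv-\frac12\int_0^\pi\Phi'(r)^2\iint_{v<r<u}\sin(u-v)\,du\,dv\,dr.$$

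The first term equals $2+2$. The inner double integral of the second equals $2\sin r$, so that term cancels the first term of $J$. This proves Eq. (3). Equality requires $\Phi'$ to be constant, by Cauchy–Schwarz, and of modulus one, by Eq. (4).

### B. The phase of sech-filtered signals

#### 1. Definition and error estimates

An *estimator* is any continuous process $\hat\phi(t)$ computed from the whole record $x$, past and future. For a filter, $\hat\phi$ is the unwrapped argument of $z$. The accumulated error is

$$e(t)=[\hat\phi(t)-\hat\phi(0)]-[\phi(t)-\phi(0)].$$

We call $|e(T)|\ge\pi/2$ a *miscount*. Let $P_T$ be the probability that there is a miscount or that $|e(t)|$ reaches $2\pi$ somewhere in $[0,T]$. The second condition catches slips that cancel later. A zero of $z$ also counts as a failure.

*There is a constant $c_0>0$ such that the sech filter satisfies, uniformly in $T\ge1$,*

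$$P_T\le[C_++o(1)]\,Te^{-2\beta}+e^{-c_0\beta}.\tag{5}$$

The last term accounts for cyclic errors at the two ends of the record. The constant is

$$C_+=\frac{1}{4\sqrt{\Delta(1+\Sigma/2)}}\approx0.268,\tag{6}$$

where, with $a_k=4^{-k}\binom{2k}{k}$,

$$\Delta=\frac1\pi\sin\frac{\pi(\sqrt5-1)}2=0.29667\ldots,\qquad \Sigma=\pi^2\sum_{k\ge0}\frac{(2k+\frac32)\,a_k^2a_{k+1}^2}{4k^2+6k+1}\approx3.86.$$

The first two terms of the series already give $C_+<0.2693$.

#### 2. Phase slips

We prove Eq. (5) with $f=\operatorname{sech}t$, so that $\sigma^2=4/\beta$. Regard $\phi-\phi(0)$ as an element of the Banach space $E$ of continuous functions that vanish at $0$ and are $o(|t|)$ at infinity. The norm is $\sup|\phi(t)|/(1+|t|)$.

By Schilder's theorem [11], a closed subset of $E$ has probability at most $\exp[-\frac\beta2\inf\int\dot\phi^2+o(\beta)]$, with the infimum taken over that subset. The sublevel sets of $\int\dot\phi^2$ are compact in $E$.

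First we show that the noise-free output rarely loses the phase. Put $g=\theta-\pi/2$. For $t\neq0$,

$$-\ddot g/g=\operatorname{sech}t\,\frac{\sin g}{g}\ge\frac2\pi\operatorname{sech}t.$$

If $v(0)=0$, integration by parts on each half-line gives

$$\int[\dot v^2+(\ddot g/g)v^2]\,dt=\int g^2\left[\frac{d}{dt}\frac vg\right]^2dt\ge0,$$

first for test functions and then by approximation. Hence $\int v^2\operatorname{sech}t\le\frac\pi2\int\dot v^2$. Since $1-\cos v<v^2/2$ for $v\ne0$, every nonconstant $\phi$ obeys

$$\operatorname{Re}[z_0(t)\bar s(t)]>\pi-\frac\pi4\int\dot\phi^2.$$

For constant $\phi$ the left side equals $\pi$.

By compactness there is an $r_0\in(0,1)$ such that $\operatorname{Re}(z_0\bar s)\ge2r_0$ on $[0,1]$ whenever $\int\dot\phi^2\le4$. On the closed set where $\min_{[0,1]}\operatorname{Re}(z_0\bar s)\le r_0$, the infimum of $\int\dot\phi^2$ is attained and so exceeds $4$. Thus, for some $c>0$,

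$$\operatorname{Prob}\Big[\min_{[0,T]}\operatorname{Re}(z_0\bar s)\le r_0\Big]\le2Te^{-(2+c)\beta}.\tag{7}$$

Next we count *clicks*, which are the times at which $z/z_0$ lies on $(-\infty,0]$. Condition on $\phi$ and consider times with $|z_0|>r_0$. Write $\alpha=\arg z_0$ and $\eta e^{-i\alpha}=\eta_1+i\eta_2$. A click is a zero of $\eta_2$ with $\eta_1\le-|z_0|$, and

$$\dot\eta_2=\operatorname{Im}(\dot\eta e^{-i\alpha})-\dot\alpha\,\eta_1.$$

Because $f$ is real, $\dot\eta(t)$ is independent of $\eta(t)$. By Rice's formula [8,12], the click rate is the density of $\eta_2$ at zero times the conditional mean of $|\dot\eta_2|\,1_{\{\eta_1\le-|z_0|\}}$. The density is $(\pi\sigma^2)^{-1/2}$, and

$$\langle|\eta_1|1_{\{\eta_1\le-|z_0|\}}\rangle=\frac{\sigma}{2\sqrt\pi}\,e^{-|z_0|^2/\sigma^2}.$$

The rate is therefore at most

$$\frac1{2\pi}\left(|\dot\alpha|+\frac{\langle|\dot\eta|^2\rangle^{1/2}}{\sqrt\pi\,r_0}\right)e^{-\beta|z_0|^2/4}.\tag{8}$$

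The second term in the bracket is $O(\beta^{-1/2})$.

The average of Eq. (8) over $\phi$ is a Laplace integral with action $\beta J[\phi]/2$. By Eq. (3), the minimal action is $2\beta$, attained only at the two kinks. Appendix A shows that the average is $[C_++o(1)]e^{-2\beta}$.

Suppose now that there is no click in $[0,T]$ and that the event in Eq. (7) does not occur. Then

$$v(t)=\operatorname{Arg}(z_0\bar s)+\operatorname{Arg}(z/z_0)$$

is continuous, $|v|<3\pi/2$, and $e(t)=v(t)-v(0)$.

At $t=0$ and $t=T$ we have $|\operatorname{Arg}(z_0\bar s)|<\pi/8$ and $|\eta|<r_0/3$, except with probability $e^{-c_0\beta}$. This follows from Schilder's theorem and the Gaussian tail of $\eta$. In that case $|v|<\pi/4$ at both ends, so $|e(T)|<\pi/2$ and $|e(t)|<2\pi$ throughout. Adding the exceptional probabilities and the mean number of clicks proves Eq. (5).

#### 3. The cyclic phase

Normalize the filter to $f=\pi^{-1}\operatorname{sech}t$. To leading order, $\operatorname{Arg}(z\bar s)$ at $t=0$ equals

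$$\int f(u)[\phi(u)-\phi(0)]\,du+\operatorname{Im}(\eta\bar s).$$

Second moments converge, since $|\operatorname{Arg}w|\le\pi|w-1|$ and all moments of $\sqrt\beta\,(z\bar s-1)$ are bounded. Hence

$$\beta\,\langle\operatorname{Arg}^2(z\bar s)\rangle\to\frac8{\pi^2}\int_0^1\frac{\arctan^2u}{u}\,du+\frac2{\pi^2}\approx0.516.\tag{9}$$

The Wiener smoother of the linearized problem gives $\int d\omega/[2\pi(1+\omega^2)]=1/2$. Protection against slips thus costs about 3% in variance.

### C. A lower bound for all estimators

#### 1. Statement

*Fix $0<a<2$ and let $T=e^{a\beta}$. Every estimator satisfies*

$$P_T\ge\operatorname{Prob}[\text{miscount}]\ge[C_--o(1)]\,Te^{-2\beta},\qquad C_-=\frac{\sqrt{2\Delta}}\pi=0.2451\ldots,\tag{10}$$

*where the $o(1)$ term does not depend on the estimator.*

For $a$ close enough to $2$, the end effects in Eq. (5) are negligible, and $P_T/T$ is the slip rate. On such records the sech filter exceeds the optimum by an asymptotic factor of at most

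$$C_+/C_-<1.1.$$

#### 2. Pairs of indistinguishable histories

Let $\lambda_n=n(n+1)$. Let $\chi_n(t)$, $n\ge1$, be multiples of the associated Legendre functions $P_n^1(\tanh t)$. They decay like $e^{-|t|}$ and can be normalized so that

$$-\ddot\chi_n+\chi_n=\lambda_n\operatorname{sech}^2t\;\chi_n,\qquad \int\chi_n\chi_l\operatorname{sech}^2t\,dt=\delta_{nl},\qquad \chi_1=\tfrac{\sqrt3}2\operatorname{sech}t.$$

Fix an integer $m\geq 2$ and a number $R>0$. For $p=(t_0,c_2,\dots,c_m)$ define the deformed kink

$$\vartheta(t)=\theta(t-t_0)+\sum_{n=2}^mc_n\chi_n(t-t_0).$$

Call $p$ *admissible* if $1\le t_0\le T-1$ and $|c|\le R\beta^{-1/2}$.

For a sign $\varsigma=\pm1$, introduce the variables

$$\psi=\phi-\varsigma\vartheta,\qquad A+iB=xe^{-i\psi}.$$

Circular white noise is invariant under rotation by an independent phase. Therefore $\dot\psi$, $A$ and $B$ are independent white noises of intensity $1/\beta$, with means $-\varsigma\dot\vartheta$, $\cos\vartheta$ and $\varsigma\sin\vartheta$. The phase $\psi(0)$ is uniform and independent of them.

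Let $Q$ be the corresponding law with means $0$, $\cos\vartheta$ and $0$. By the Cameron–Martin formula, the true law of $(\psi,A,B)$ has density $e^{-I+\varsigma Y}$ with respect to $Q$, where

$$I=\frac\beta2\int(\dot\vartheta^2+\sin^2\vartheta)\,dt,\qquad Y=\beta\int(B\sin\vartheta-\dot\psi\dot\vartheta)\,dt.\tag{11}$$

Under $Q$, the variable $Y$ is centered Gaussian with variance $2I$ and is independent of $A$. Expanding about the kink, which solves $\ddot\theta=\sin\theta\cos\theta$, gives for admissible $p$

$$I=2\beta+\frac\beta2\sum_{n=2}^m(\lambda_n-2)c_n^2+o(1).\tag{12}$$

For given $(\psi,A,B)$, both signs produce the same record $x=e^{i\psi}(A+iB)$. The two values of $\phi(T)-\phi(0)$, however, differ by

$$2[\vartheta(T)-\vartheta(0)]\ge2[\theta(1)-\theta(-1)]-o(1)>\pi.$$

So every estimator miscounts for at least one of the two signs.

#### 3. Counting the pairs

To sum over $p$ without counting a history twice, we attach $m$ constraints to the $m$ parameters. Let $h_n$ be the function $\chi_n\operatorname{sech}$ shifted to $t_0$, set $c_1=0$, and define

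$$U_n(p,\varsigma)=(\lambda_n-2)c_n+\int(A-\cos\vartheta)\,h_n\,dt,\qquad n=1,\dots,m.\tag{13}$$

The $h_n$ are orthonormal. Under $Q$, the $U_n$ are thus independent Gaussians with means $(\lambda_n-2)c_n$ and variance $1/\beta$, and they are independent of $Y$.

For a fixed history $(\phi,\xi)$, both $U$ and $Y$ are smooth functions of $p$. Put

$$M=\operatorname{diag}(-2/\sqrt3,\ \lambda_2-1,\dots,\lambda_m-1).$$

Fix $0<\epsilon<1$ and a small radius $r>0$. Call an admissible pair $(p,\varsigma)$ *regular* for this history if $|Y(p,\varsigma)|\le R$ and the following two conditions hold.

(i) On the ball of radius $r$ about $p$, the Jacobian matrix of $U(\cdot,\varsigma)$ is within $\epsilon$ of $M$ in operator norm.

(ii) Every admissible pair with $|Y|\le R$ lies in this ball and has the sign $\varsigma$.

Let $\kappa$ be the uniform probability density on $[-1/\beta,1/\beta]^m$. Appendix B proves the following for sufficiently small $r$. Conditionally on $U$ in this cube and $Y$ in $[-R,R]$, the pair is regular with probability $1-o(1)$, uniformly in these values and in $p$. The same is true under $Q$, because the density $e^{-I+\varsigma Y}$ depends only on $Y$.

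By (ii), all regular pairs of one history lie in one ball and share one sign. By (i), $U$ is injective on that ball, and its Jacobian determinant is at least $(1-\epsilon)^m|\det M|$ in modulus. A change of variables gives, for every history,

$$(1-\epsilon)^m|\det M|\sum_\varsigma\int\kappa(U)\,1_{\rm regular}\,dp\le1.$$

Multiply by the indicator of a miscount and average. For each $p$, express both terms of the sum as averages under $Q$. At least one sign gives a miscount, so

$$\operatorname{Prob}[\text{miscount}]\ge(1-\epsilon)^m|\det M|\int dp\;e^{-I}\big\langle\kappa(U)\,e^{-|Y|}\,1_{\text{both signs regular}}\big\rangle_Q.$$

The last average equals

$$[1+o(1)]\,\frac{1-e^{-R}}{\sqrt{2\pi\beta}}\left(\frac\beta{2\pi}\right)^{m/2}\exp\Big[-\frac\beta2\sum_{n=2}^m(\lambda_n-2)^2c_n^2\Big].$$

Insert Eq. (12) and integrate over $p$. Let $\beta\to\infty$, and afterwards $R\to\infty$ and $\epsilon\to0$. The integral over $c_n$ contributes $[2\pi/\beta(\lambda_n-1)(\lambda_n-2)]^{1/2}$, so

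$$\liminf\frac{\operatorname{Prob}[\text{miscount}]}{Te^{-2\beta}}\ge\frac1{\pi\sqrt3}\prod_{n=2}^m\sqrt{\frac{\lambda_n-1}{\lambda_n-2}}.$$

Finally, $\prod_{n\ge2}(1-2/\lambda_n)=1/3$ by telescoping, and $\prod_{n\ge2}(1-1/\lambda_n)=2\Delta$ by Eq. (A3). Letting $m\to\infty$ proves Eq. (10).

## III. The effect of MIRVA filtering on the measured phase

### A. Bandwidth

MIRVA filters are the local minima of $q^2=\operatorname{var}|z|^2/\langle|z|^2\rangle^2$. For the signal (1),

$$\operatorname{var}|z|^2=\operatorname{var}|z_0|^2+2\langle|z_0|^2\rangle\sigma^2+\sigma^4.\tag{14}$$

Take the trial filter $f=(\pi\ell)^{-1}\operatorname{sech}(t/\ell)$. Then

$$0\le1-|z_0(0)|^2\le\frac12\iint f(u)f(v)[\phi(u)-\phi(v)]^2\,du\,dv.$$

The right side has root mean square $O(\ell/\beta)$, and $\sigma^2=O(1/\beta\ell)$. Choosing $\ell=\beta^{1/3}$ shows that $\inf q^2=O(\beta^{-4/3})$.

*Fix $K>0$. Let $f\in L^2$ be a complex filter, normalized to $\langle|z|^2\rangle=1$, with $q^2\le K\beta^{-4/3}$. Assume that $f$ is a local minimum of $q$, or merely that $\|\dot f\|\le e^\beta$. Then there are constants $c,C>0$, depending only on $K$, such that for large $\beta$*

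$$\langle\operatorname{Arg}^2(z\bar s)\rangle\ge c\,\beta^{-2/3},\qquad P_T=1-o(1)\ \text{ for }\ T\ge\exp(C\beta^{2/3}).\tag{15}$$

For large enough $K$, this covers any global minimizer of $q$. It also covers every MIRVA filter whose $q$ is within a fixed factor of the infimum. All delays and constant phase offsets are included. Appendix C shows that the local minima satisfy the bound on $\dot f$.

The reason for Eq. (15) is that a small $q$ forces a narrow filter. Equation (14) implies $\sigma^2\le q^2$. Therefore

$$\|f\|^2\le\frac1{256\,b},\qquad b:=\frac{\beta^{1/3}}{128K}.$$

The spectral density $S_s$ of $s$ obeys $\omega^2S_s(\omega)\le1/\beta$, so $\langle|\dot z_0|^2\rangle\le\|f\|^2/\beta$. It follows that

$$\Big\langle\max_{[0,b]}|z_0(t)-z_0(0)|^2\Big\rangle^{1/2}\le\frac1{16}\sqrt{b/\beta}.\tag{16}$$

### B. The cyclic phase

Let $u=z/|z|$. Since $|u-z|\le\big||z|^2-1\big|$, the root mean square of $u-z$ is at most $q$. By Eq. (16), that of $u(b)-u(0)$ is at most

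$$2q+2\sigma+\tfrac1{16}\sqrt{b/\beta}=\left[\tfrac1{16}+o(1)\right]\sqrt{b/\beta}.$$

That of $s(b)-s(0)$ is $[1+o(1)]\sqrt{b/\beta}$. The triangle inequality and stationarity give $\langle|u-s|^2\rangle\ge b/(5\beta)$. As $|u-s|\le|\operatorname{Arg}(z\bar s)|$, the first part of Eq. (15) follows.

### C. Phase slips

Consider a window $[0,b]$. Integrating the derivative of $\max(|\eta|-\frac1{16},0)$ and using the Markov and Cauchy–Schwarz inequalities gives

$$\operatorname{Prob}\Big[\max_{[0,b]}|\eta|>\tfrac18\Big]\le e^{-1/(256\sigma^2)}+16\,b\,\langle|\dot\eta|^2\rangle^{1/2}e^{-1/(512\sigma^2)}.$$

This tends to zero, because $\sigma^{-2}\ge\beta^{4/3}/K$ and $\|\dot f\|\le e^\beta$. Chebyshev's inequality gives $|z(0)|>1/2$ with probability $1-o(1)$.

Now add to $\phi$ a linear ramp of height $6\pi$ across the window. This changes $s$ only inside the window, so it changes $z$ by at most $2\sqrt b\,\|f\|\le1/8$.

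With probability $1-o(1)$, the new output stays within $\frac18+\frac14+o(1)$ of the old value $z(0)$ throughout the window. Its argument then changes by less than $\pi$, while the true phase changes by $6\pi+o(1)$. Thus $e$ changes by more than $4\pi$, and $|e|$ reaches $2\pi$.

The record contains $n=\lfloor T/b\rfloor$ disjoint windows. Let $L_j$ be the likelihood ratio for a ramp in the $j$th one. The $L_j$ are independent, with mean $1$ and second moment $\exp(36\pi^2\beta/b)$.

We have just shown that $\langle L_j1_{\text{no failure}}\rangle=o(1)$, uniformly in $j$ by stationarity. Hence

$$1-P_T\le o(1)+\Big\langle\Big|\frac1n\sum_jL_j-1\Big|\Big\rangle\le o(1)+n^{-1/2}e^{18\pi^2\beta/b}.$$

Since $\beta/b=128K\beta^{2/3}$, this proves the second part of Eq. (15).

## IV. Comparison with loops and smoothers

The first-order loop with gain $g$ obeys $d\hat\phi/dt=g\operatorname{Im}(xe^{-i\hat\phi})$. Its mean time between slips is $2\pi^2\rho I_0^2(\rho)/g$, where $\rho=2g\beta/(1+g^2)$ and $I_0$ is the modified Bessel function [5]. The best gain tends to $1$. The slip rate is then asymptotic to $e^{-2\beta}/\pi$, and the cyclic variance to $1/\beta$.

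| Method | Slips (time in units of $\tau$) | Mean-square cyclic error |
|---|---|---|
| Any estimator | rate $\ge C_-e^{-2\beta}$, $C_-\approx0.245$ | |
| Sech filter | rate $\le C_+e^{-2\beta}$, $C_+\approx0.268$ | $0.516/\beta$ |
| Optimal first-order loop | rate $\approx0.318\,e^{-2\beta}$ | $1/\beta$ |
| MIRVA filter of Sec. III | phase lost by time $e^{C\beta^{2/3}}$ | $\ge c\,\beta^{-2/3}$ |

For the same model, Ref. [6] obtains by formal arguments a slip rate $e^{-8\beta}$ for the optimal smoother. Equation (10) excludes such a gain in the reliability of the cycle count.

The discrepancy can be located. In Ref. [6], the energy difference between the slipped and the true history is Gaussian, with mean $16$ and variance $64/\beta$. The exponent $8\beta$ belongs to a difference near $-16$. The slipped history is already preferred when the difference falls below $0$, and this event has exponent $2\beta$.

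The sech filter also tolerates an inaccurate time constant. Suppose $\tau$ is replaced by $\mu\tau$. After rescaling time, the two terms of $J$ acquire the weights $1/\mu$ and $\mu$. The proof of Eq. (5) then gives a slip exponent of at least $2\beta\min(\mu,1/\mu)$. For any fixed $\mu$, this eventually exceeds the $O(\beta^{2/3})$ of Eq. (15).

## V. Conclusion

For a diffusing phase in weak white noise, the smallest possible slip rate lies between $0.245$ and $0.27$ times $e^{-2\beta}/\tau$. The upper value is achieved by a linear filter whose parameters are read from the power spectrum. Minimizing amplitude variations selects too narrow a filter, and gives the wrong order in $\beta$ for both the slip exponent and the cyclic error.

The results are asymptotic and concern the complex model (1). They do not quantify the gain at moderate noise, as in the example of Sec. II A 2. Unlike MIRVA filtering, the method does not compensate for an unknown sensor response. We have not shown that some nonlinear estimator attains $C_-$.

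## Appendix A: Computation of $C_+$

We use Laplace's method for Gaussian measures [13] in the following form. Let $F$ be a bounded, smooth function on $E$ with bounded derivatives of each order, and let $H$ be bounded and continuous. Suppose that $\frac12\int\dot\phi^2+F$ attains its minimum $m_0$ at finitely many points $\phi_i$, with positive definite Hessians. Then

$$\langle He^{-\beta F}\rangle=e^{-\beta m_0}\Big[\sum_iH(\phi_i)\,\mathcal D_i^{-1/2}+o(1)\Big],\tag{A1}$$

where $\mathcal D_i$ is the Fredholm determinant of the Hessian relative to $\int\dot u^2$.

Take $F=|z_0(0)|^2/4$. Its derivatives are bounded because $\operatorname{sech}t$ has finite moments of all orders. Take

$$H=\frac{|\operatorname{Im}(\dot z_0\bar z_0)|}{\max(|z_0|,r_0)^2}$$

at $t=0$, which equals $|\dot\alpha|$ where $|z_0|>r_0$.

By Eq. (3), $m_0=2$ and there are two minimizers, $\pm\theta$ up to a constant. For $\phi=\theta$ one finds $z_0(0)=2i$ and $\dot z_0(0)=-\pi/2$. Thus $H=\pi/4$ at both minimizers.

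The Hessian is the second-order term of $J[\theta+u]$. With $y=\tanh t$, it reads

$$\int_{-1}^1(1-y^2)u_y^2\,dy-\int_{-1}^1u^2dy+\frac12\Big(\int_{-1}^1u\,dy\Big)^2+\frac12\Big(\int_{-1}^1\frac{y\,u\,dy}{\sqrt{1-y^2}}\Big)^2.$$

Constants do not contribute. Expanding $u$ in the orthonormal Legendre polynomials $\sqrt{n+1/2}\,P_n(y)$ gives

$$\sum_{n\ge1}(\lambda_n-1)u_n^2+\frac12\Big(\sum_{n\ge1}\gamma_nu_n\Big)^2,\qquad\text{while}\qquad\int\dot u^2dt=\sum_{n\ge1}\lambda_nu_n^2.\tag{A2}$$

This form is positive definite. From $P_n(\cos v)=\sum_{k=0}^na_ka_{n-k}\cos[(n-2k)v]$ we obtain $\gamma_n=0$ for even $n$ and

$$\gamma_{2k+1}=\pi\sqrt{2k+3/2}\;a_ka_{k+1}.$$

Let $\nu=(\sqrt5-1)/2$, so that $\nu(\nu+1)=1$. Then

$$\prod_{n\ge1}\Big(1-\frac1{\lambda_n}\Big)=\prod_{n\ge1}\frac{(n-\nu)(n+1+\nu)}{n(n+1)}=\frac1{\Gamma(1-\nu)\Gamma(2+\nu)}=\Delta.\tag{A3}$$

The rank-one term in Eq. (A2) multiplies this by $1+\frac12\sum_n\gamma_n^2/(\lambda_n-1)=1+\Sigma/2$. Hence $\mathcal D=\Delta(1+\Sigma/2)$ at both minimizers.

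The $O(\beta^{-1/2})$ term of Eq. (8) is negligible, by Eq. (A1) with $H=1$. The constant is therefore $2\cdot\frac1{2\pi}\cdot\frac\pi4\,\mathcal D^{-1/2}=C_+$.

## Appendix B: Regularity of the pairs

Write $\xi e^{-i\phi}=\xi_1+i\xi_2$ and $\mathbf w=(\dot\phi,\xi_1,\xi_2)$. This is a three-component white noise of intensity $1/\beta$. Denote the $L^2$ scalar product by $(\cdot,\cdot)$. Substitution in Eqs. (11) and (13) gives

$$\varsigma Y=\beta(\mathbf k,\mathbf k+\mathbf w),\qquad U_n=(\lambda_n-2)c_n+(\mathbf j_n,\mathbf w),$$

where

$$\mathbf k=(-\varsigma\dot\vartheta,\ \sin^2\vartheta,\ \varsigma\sin\vartheta\cos\vartheta),\qquad \mathbf j_n=h_n\,(0,\ \cos\vartheta,\ -\varsigma\sin\vartheta).$$

The $\mathbf j_n$ are orthonormal and orthogonal to $\mathbf k$, and $\|\mathbf k\|^2=2I/\beta=4+o(1)$.

Conditioning on $U$ and $Y$ fixes the components of $\mathbf w$ along these $m+1$ vectors. The conditioned noise therefore has the law of

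$$\mathbf w^*-\mathbf k+\mathbf r.$$

Here $\mathbf w^*$ is unconditioned noise. The vector $\mathbf r$ lies in the span of $\mathbf k,\mathbf j_1,\dots,\mathbf j_m$, and its coefficients are $O(\beta^{-1/2})$ in probability. Tildes will denote quantities belonging to a second pair.

**Condition (i).** For $\tilde\varsigma=\varsigma$,

$$\tilde U_n=(\lambda_n-2)\tilde c_n+\int\tilde h_n\sin\vartheta\,\sin(\tilde\vartheta-\vartheta)\,dt+(\tilde{\mathbf j}_n,\mathbf w^*+\mathbf r).$$

The last term is a smooth random field in $\tilde p$. Each of its derivatives is $O(\beta^{-1/2})$ in probability, uniformly on the ball, by Sobolev's inequality.

The Jacobian of the other two terms is continuous in $(p,\tilde p)$. At $\tilde p=p$ and $c=0$ it equals $M$, by the normalization of the $\chi_n$ and $\dot\theta=2\chi_1/\sqrt3$. This proves (i) for small $r$.

**Condition (ii).** We have

$$\tilde\varsigma\tilde Y/\beta=(\tilde{\mathbf k},\tilde{\mathbf k}-\mathbf k)+(\tilde{\mathbf k},\mathbf w^*+\mathbf r).\tag{B1}$$

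Borell's inequality [12] states that the supremum of a centered Gaussian field with variances at most $v$ exceeds its mean by $u$ with probability at most $e^{-u^2/2v}$. Apply it to $\pm(\tilde{\mathbf k},\mathbf w^*)$, over admissible pairs with $\tilde t_0$ in a unit interval. The mean of the supremum is $O(\beta^{-1/2})$, and $v=[4+o(1)]/\beta$.

First let $|\tilde t_0-t_0|\le\beta$. A union bound over unit intervals shows that the last term of Eq. (B1) tends to zero uniformly, in probability. The first term equals $\frac12\|\tilde{\mathbf k}-\mathbf k\|^2+o(1)$.

For undeformed kinks, this norm is continuous in $\tilde t_0-t_0$, vanishes only for identical pairs, and has a positive limit at infinite separation. Admissible deformations change it by $o(1)$. It is thus bounded away from zero unless $\tilde\varsigma=\varsigma$ and $|\tilde p-p|\le r$. In all other cases $|\tilde Y|>R$.

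Now let $|\tilde t_0-t_0|>\beta$. The overlaps of $\tilde{\mathbf k}$ with $\mathbf k$ and the $\mathbf j_n$ are exponentially small, so $|\tilde Y|\le R$ requires $-(\tilde{\mathbf k},\mathbf w^*)\ge4-o(1)$. By Borell's inequality, this has probability at most $e^{-2\beta+o(\beta)}$ per unit interval. The total is at most $e^{(a-2)\beta+o(\beta)}\to0$, which proves (ii).

## Appendix C: Smoothness of MIRVA filters

Let $f$ be a local minimum as in Sec. III A, and put $F=(|z|^2-1-q^2)z$. Stationarity of $q$ means that $\langle F\,\overline{g*x}\rangle=0$ for all $g\in L^2$. Gaussian integration by parts in $\xi$ turns this into

$$\frac2\beta(1-q^2)\int f\bar g\,dt=-\langle F\,\overline{g*s}\rangle.$$

Replace $g$ by the derivative of a test function and use $\langle|\dot g*s|^2\rangle\le\|g\|^2/\beta$. This shows that $\dot f\in L^2$, with

$$\|\dot f\|\le\frac{\sqrt\beta\,\langle|F|^2\rangle^{1/2}}{2(1-q^2)}.$$

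It remains to bound the sixth moment of $z$. The Itô equation $ds=-s\,dt/(2\beta)+is\,d\phi$ gives

$$z_0(0)=i\int\varrho\,s\,d\phi,\qquad \varrho(u)=\int_u^\infty f(-v)\,e^{-(v-u)/2\beta}\,dv.$$

Here $\|\varrho\|\le2\beta\|f\|$ and $|s|=1$. The Burkholder inequality yields $\langle|z_0|^6\rangle^{1/6}=O(\beta^{1/2}\|f\|)$, and $\eta$ is Gaussian with $\sigma\le1$. So $\|\dot f\|$ grows at most polynomially in $\beta$.

## References

[1] A. G. Rossberg, K. Bartholomé, and J. Timmer, *Data driven optimal filtering for phase and frequency of noisy oscillations: application to vortex flowmetering*, arXiv:nlin/0305039.

[2] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[3] D. N. Godard, IEEE Trans. Commun. **28**, 1867 (1980); O. Shalvi and E. Weinstein, IEEE Trans. Inf. Theory **36**, 312 (1990).

[4] E. Gengel and A. Pikovsky, arXiv:2004.13461; A. Matsuki, H. Kori, and R. Kobayashi, arXiv:2209.00434; E. Osmers and D. Kolossa, arXiv:2601.13962.

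[5] A. J. Viterbi, Proc. IEEE **51**, 1737 (1963).

[6] D. Ezri, B. Z. Bobrovsky, and Z. Schuss, *The exit problem in optimal non-causal estimation*, arXiv:0802.0414.

[7] E. Fischler and Z. Schuss, *Nonlinear filtering with optimal MTLL*, arXiv:math/0703524.

[8] S. O. Rice, in *Time Series Analysis*, edited by M. Rosenblatt (Wiley, 1963), p. 395.

[9] J. Ziv and M. Zakai, IEEE Trans. Inf. Theory **15**, 386 (1969).

[10] G. J. Foschini and G. Vannucci, IEEE Trans. Inf. Theory **34**, 1437 (1988).

[11] J.-D. Deuschel and D. W. Stroock, *Large Deviations* (Academic Press, 1989).

[12] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).

[13] R. S. Ellis and J. S. Rosen, Trans. Amer. Math. Soc. **273**, 447 (1982); V. I. Piterbarg and V. R. Fatalov, Russian Math. Surveys **50**, 1151 (1995).
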